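\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Phase Equilibration and a Lower Bound on Defect Formation by Slow-Moving Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friction with the plasma slows the bubbles of a cosmological first-order phase transition, and gives the Higgs phase time to equilibrate between collisions. Simulations have suggested that this removes phase oscillations and could stop topological defects from forming. We treat both questions analytically, for thin walls of any speed $v$. We solve the first stage of a two-bubble collision and find that the oscillations survive in large bubbles, with their decay time shortened by a factor $v$. We then prove, from causality and symmetry and without the geodesic rule, a lower bound on defect formation which holds for every gauge coupling, conductivity and nucleation rate. The bound is set by the moment at which the bubbles percolate. In two dimensions the number of vortices formed per bubble is at least a constant times $v^{\alpha}$ with $\alpha<2$, and the standard percolation exponent gives $\alpha=8/7$. We also obtain bounds for strings and monopoles.
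\end{abstract}

\maketitle

\section{Introduction}

Symmetry-breaking phase transitions in the early universe may have left behind topological defects \cite{kibble}. In a first-order transition, bubbles of true vacuum nucleate with independent phases and grow until they meet. The number of defects is usually estimated from the geodesic rule, according to which the phase interpolates between neighbouring bubbles along the shorter path. Three bubbles then trap a string with probability $1/4$. This rule has been questioned for gauge theories \cite{RS}, and departures from it are seen in simulations \cite{CS,JAL}.

There is a further difficulty when the walls move at a speed $v\ll1$, since the phases of two merged bubbles may equilibrate before a third arrives. Kibble and Vilenkin \cite{KV} solved the two-bubble problem for planar walls, and for spherical walls with $v=1$, and found phase oscillations. Ahonen and Enqvist \cite{AE} treated $v<1$ approximately, with an ansatz for the fields near the collision axis. Davis and Lilley \cite{DL} simulated slow bubbles in a gauge theory and saw almost immediate equilibration, without oscillations. They suggested that at a low enough nucleation rate defects might not form at all, and that this could solve the monopole problem.

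What is known about the number of defects per bubble, $n_d$, comes from two-dimensional simulations. Borrill {\em et al.} \cite{BKVV} found that it falls with $v$ in a model of flux spreading. Fitting $n_d\propto v^\alpha$, Ferrera \cite{ferrera} obtained $\alpha=0.53\pm0.05$ for a global symmetry, steepening to $0.8\pm0.3$ at the lowest speeds. Lilley and Ferrera \cite{LF} obtained $\alpha=0.65\pm0.04$ for a local symmetry with $v\gtrsim0.05$, and left open the behaviour of slower walls. Kibble and Vilenkin had remarked that three collisions will sometimes be nearly simultaneous. This needs two coincidences in time, and so suggests a residue $n_d\sim v^2$, as does the estimate of one defect per causal horizon. We know of no proof even of this.

We consider the Abelian Higgs model in $d=2$ or $3$ space dimensions,
\begin{equation}
{\cal L}=(D_\mu\Phi)^*D^\mu\Phi-\tfrac14F_{\mu\nu}F^{\mu\nu}-V(|\Phi|),
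\end{equation}
where $\Phi=\rho e^{i\theta}$ has charge $e$, and $V$ has a false vacuum at $\rho=0$ and a true vacuum at $\rho=\rho_{tv}$. The plasma supplies a friction coefficient $\Gamma$ and a conductivity $\sigma$. We neglect the expansion of the universe, and make the usual thin-wall assumptions:
\begin{enumerate}
\item From $t=0$, bubbles nucleate at random in the false vacuum, at a rate $N$ per unit volume, and expand at speed $v$. Their phases are independent and uniformly distributed.
\item $\Phi$ vanishes outside the bubbles. Inside them it is continuous, and its zeros are isolated points ($d=2$) or curves ($d=3$).
\item The field equations determine the evolution uniquely and causally.
\end{enumerate}
The typical bubble size is $\ell=(v/N)^{1/(d+1)}$, and the transition lasts for a time of order $\ell/v$. We write $c$ and $C$ for positive constants which do not depend on $v$, $N$, $e$, $\sigma$, $\Gamma$ or $V$.

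Our main result is that in two dimensions
\begin{equation}\label{main}
n_d\ \ge\ c\,v^{2/(1+\kappa)}
\end{equation}
for all $v\le1$, where $\kappa>0$ depends only on the percolation of random discs. We prove that such a $\kappa$ exists. Finite-size scaling gives its value as $1/\nu=3/4$, so that $n_d\gtrsim v^{8/7}$. Thus phase equilibration cannot prevent defects from forming. For slow walls they are parametrically more numerous than three-bubble coincidences would suggest, because they are trapped by rings of many bubbles which close as the true vacuum percolates.

In section II we bound the probability of a phase winding when the symmetry is global. In section III we solve the two-bubble problem in the gauge theory, and extend the bound to that case. Section IV derives the densities of vortices, strings and monopoles, and section V contains our conclusions.

\section{Global Symmetry}

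For $e=0$, with friction acting on the modulus as in \cite{DL}, the field equation is
\begin{equation}\label{global}
\ddot\Phi-\nabla^2\Phi+\Gamma\dot\rho\,e^{i\theta}=-\frac{\partial V}{\partial\Phi^*}.
\end{equation}
We shall use only that it is local, causal and odd in $\Phi$.

\subsection{Reversing the sign of a cluster}

Fix the positions and times of all nucleation events, and choose two times $t_0<t_1$. By a {\em cluster} we mean either a connected component of the true vacuum at time $t_0$, or the nucleation site of a later bubble. A cluster is {\em within reach} of a point ${\bf x}$ if a signal can travel from it to ${\bf x}$ between $t_0$ and $t_1$. In particular, it then comes within a distance $t_1-t_0$ of ${\bf x}$.

Suppose that we select some clusters and add $\pi$ to the nucleation phase of every bubble in them. This does not change the probability distribution of the phases. Until $t_0$, different clusters are separated by regions in which $\Phi=0$. Since (\ref{global}) is local and odd, the new solution up to $t_0$ is therefore the old one with $\Phi\to-\Phi$ in the selected clusters. This is true however far equilibration has proceeded inside each of them.

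After $t_0$ we apply causality. Comparing any two patterns of signs, we obtain the following rule.

\begin{quote}
{\em Sign rule.} If the patterns agree on all clusters within reach of ${\bf x}$, they give the same value of $\Phi({\bf x},t_1)$. If they are opposite on all these clusters, they give opposite values.
\end{quote}

\subsection{The probability of a winding}

Mark one nucleation site in each cluster. Take a square or cubic cell of side $8L$. By its axis we mean its centre if $d=2$, and a line through the centre parallel to an edge if $d=3$. We call the cell {\em good} if
\begin{itemize}
\item[(a)] every cluster within reach of a point ${\bf x}$ of the cell has its mark within $2L$ of ${\bf x}$, and
\item[(b)] at time $t_1$ the true vacuum in the cell contains a loop $\Lambda$ which goes once around the axis and stays more than $3L$ from it.
\end{itemize}
Neither condition involves the phases. We claim that in a good cell the winding number $W$ of $\Phi(\cdot,t_1)$ around $\Lambda$ satisfies
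\begin{equation}\label{quarter}
{\rm Prob}(W\ \mbox{is odd})\ \ge\ \tfrac14 .
\end{equation}
We take $\Lambda$ to be a polygon and give it a small random displacement, so that with probability one it avoids the zeros of $\Phi$.

To prove (\ref{quarter}), divide space into three $120^\circ$ sectors $S_1,S_2,S_3$ about the axis. Let configuration $0$ be the original one. For $k=1,2,3$, let configuration $k$ be obtained by reversing the sign of every cluster whose mark lies in $S_k$. Call the four winding numbers $W_0,\dots,W_3$.

Let $H_k$ be the half-line or half-plane which bisects $S_k$. A point of $\Lambda$ in the wedge between $H_1$ and $H_2$ is at least $3L\sin60^\circ>2L$ from $S_3$. By (a), only clusters marked in $S_1$ or $S_2$ are within its reach. The same holds for the other two wedges. Hence a point of $\Lambda$ on $H_k$ is reached only by clusters marked in $S_k$.

Let $a_{12}$ be the total change of $\theta$ along the arcs of $\Lambda$ in the first wedge, in configuration $0$. By the sign rule, it takes the same value in configuration $3$. In configurations $1$ and $2$ the fields on these arcs differ by an overall sign, so the change of $\theta$ has a common value $a'_{12}$.

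Now compare configurations $1$ and $0$. The field is reversed where $\Lambda$ meets $H_1$, and unchanged where it meets $H_2$. An arc with both ends on the same boundary therefore contributes an even multiple of $\pi$ to $a'_{12}-a_{12}$, while an arc which crosses the wedge contributes an odd multiple. The number of crossing arcs is odd, because $\Lambda$ goes once around the axis. Thus
\begin{equation}
a'_{12}-a_{12}=\pi k_{12},\qquad k_{12}\ \mbox{odd},
\end{equation}
and we define odd integers $k_{23}$ and $k_{31}$ in the same way. It follows that $W_1-W_0=(k_{12}+k_{31})/2$, and cyclically. Adding these three equations gives
\begin{equation}
W_1+W_2+W_3-3W_0=k_{12}+k_{23}+k_{31}.
\end{equation}
The right-hand side is odd, so at least one of the four winding numbers is odd. All four have the same distribution, which proves (\ref{quarter}).

This parity count is an elementary form of Borsuk's antipodal theorem. It shows that the geodesic value $1/4$ is the smallest that any causal dynamics can give for three independent regions.

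\section{Local Symmetry}

In the temporal gauge, the Higgs equation is (\ref{global}) with $\nabla$ replaced by $\nabla-ie{\bf A}$, and the gauge field obeys
\begin{equation}\label{ampere}
\ddot{\bf A}+\sigma\dot{\bf A}+\nabla\times\nabla\times{\bf A}=2e\rho^2(\nabla\theta-e{\bf A}).
\end{equation}
Gauss's law serves to fix the charge density of the plasma.

\subsection{Two-bubble collisions}

Let two bubbles centred at $z=\pm R$ touch at time $\tau=0$, with radii $R$, phases $\pm\theta_0$ and no gauge field. In this subsection only, we follow \cite{KV} in setting $\rho=\rho_{tv}$ throughout the true vacuum. This supposes that the walls merge in a time short compared with $1/m$, where $m^2=2e^2\rho_{tv}^2$.

The bubbles intersect in a circle in the plane $z=0$, of radius
\begin{equation}
r_c(\tau)=\sqrt{2Rv\tau+v^2\tau^2}.
\end{equation}
However slow the walls, this circle expands faster than light until $\tau_*=(\gamma-1)R/v$, when its radius is $r_*=\gamma vR$. Here $\gamma=(1-v^2)^{-1/2}$. For $\tau\le\tau_*$, a signal which left the circle at time $\tau'$ lies within $r_c(\tau')+\tau-\tau'\le r_c(\tau)$ of the origin. The ball of radius $r_c$ is contained in the bubbles, so no field escapes before $\tau_*$. This fact takes the place of the Lorentz symmetry used in \cite{KV}.

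Let $r$ be the distance from the $z$-axis, and define
\begin{equation}
u(r,\tau)=e\int_{-R}^{R}A_z\,dz .
\end{equation}
For $\tau<R$ the planes $z=\pm R$ are undisturbed. If $r<r_c$, the line of integration lies in the true vacuum, and the gauge-invariant phase difference along it is $\int(\partial_z\theta-eA_z)\,dz=2\theta_0-u$. When we integrate the $z$-component of (\ref{ampere}) along this line, the $z$-derivatives drop out and we find
\begin{equation}\label{kg}
(\partial_\tau^2+\sigma\partial_\tau-\nabla_\perp^2+m^2)u=2\theta_0m^2\,\Theta(r_c-r).
\end{equation}
For $\tau\le\tau_*$ this also holds at $r>r_c$, where both sides vanish. It therefore holds throughout the backward light cone of the point $(r=0,\tau)$, provided that
\begin{equation}\label{range}
\tau<\min(R,\ \tau_*+r_*).
\end{equation}
Since $\tau_*+r_*\ge3vR/2$, this range always includes $\tau<vR$.

The retarded Green function of (\ref{kg}) is $e^{-\sigma\tau/2}\cos(\mu s)/2\pi s$ for $r<\tau$, where $s^2=\tau^2-r^2$ and $\mu^2=m^2-\sigma^2/4$. The radial integral is elementary, because $r\,dr=-s\,ds$. The phase difference between the bubble centres is then
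\begin{multline}\label{general}
\frac{\Delta\theta}{2\theta_0}=1-\frac{m^2}{\mu}\int_0^\tau d\tau'\,e^{-\sigma(\tau-\tau')/2}\\
\times\bigl[\sin\mu(\tau-\tau')-\sin\mu s(\tau')\bigr],
\end{multline}
with $s(\tau')^2=\max\{0,(\tau-\tau')^2-r_c(\tau')^2\}$. This holds in the range (\ref{range}) for every $v$ and $\sigma$.

For $\sigma=0$ we use $s$ as the variable in the last term. With $b^2=v^2R^2+2vR\tau+v^2\tau^2$, we have
\begin{equation}
-\frac{d\tau'}{ds}=g(s)\equiv\frac{s}{\sqrt{b^2+(1-v^2)s^2}},
\end{equation}
so that (\ref{general}) becomes $\cos m\tau+m\int_0^\tau g(s)\sin ms\,ds$. Integrating by parts, with $g(\tau)=\tau/(\tau+vR)$, gives
\begin{equation}\label{exact}
\frac{\Delta\theta}{2\theta_0}=\frac{vR\cos m\tau}{vR+\tau}+\int_0^\tau\frac{b^2\cos ms\ ds}{[b^2+(1-v^2)s^2]^{3/2}}.
\end{equation}
At $v=1$ the integral equals $\sin m\tau/[m(R+\tau)]$, and we recover the formula of Kibble and Vilenkin. For any $v$, the factor multiplying $\cos ms$ is positive and non-increasing. By the second mean value theorem, the integral is at most $1/(mb)\le1/(mvR)$ in magnitude.

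Slow walls therefore do not in themselves remove the oscillations. They shorten the decay time from $R$ to $vR$, and if $mvR\gg1$ the phase difference changes sign many times before its amplitude has halved. The simulations of \cite{DL} had $R=8$, in units in which the wall thickness is of order one and $m\lesssim1$, and so did not reach this regime.

\subsection{Many-bubble collisions}

After $\tau_*$ magnetic flux can enter the false vacuum, where it may influence other clusters and alter their gauge-invariant phase differences. The sign rule nevertheless survives.

The current in (\ref{ampere}) and the charge density are even in $\Phi$, and the Higgs equation is odd. If we reverse $\Phi$ in some clusters at all times up to $t_0$, and leave ${\bf A}$ unchanged {\em everywhere}, we again have a solution. The escaped flux is the same for every pattern of signs.

After $t_0$, two solutions with the same data in a ball are gauge-equivalent in its domain of dependence. If both are in the temporal gauge, the gauge transformation is independent of time, and so is trivial. A pattern which is opposite throughout the ball gives the solution $(-\Phi,{\bf A})$ there. This establishes the sign rule.

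The proof of (\ref{quarter}) now applies unchanged, and $W$ is gauge-invariant. The bound holds for all $e$ and $\sigma$, and also in the presence of an initial magnetic field.

\section{Defect Densities}

\subsection{Vortices}

The true vacuum percolates at a time $t_c$ proportional to $\ell/v$. We choose
\begin{equation}\label{times}
t_0=\max(0,\,t_c-L/2),\qquad t_1=t_c+L/2 .
\end{equation}
Condition (a) then holds if no cluster within $L$ of the cell has diameter greater than $L$. So a cell is good if its bubbles go from being disconnected to being connected, on the scale $L$, in the time that light takes to travel that distance. Let $\xi$ be the smallest length such that, for all $L>\xi$, a cell is good with probability at least $1/2$.

In two dimensions, a loop with odd winding encloses a vortex. We count as a vortex any pocket of false vacuum around which the phase winds. By (\ref{quarter}), a cell with $L>\xi$ contains one with probability at least $1/8$. Tiling the plane with cells, we find that the number of vortices per unit area obeys
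\begin{equation}\label{density}
n(t_c+L/2)\ \ge\ \frac{1}{512L^2}\qquad(L>\xi).
\end{equation}
The final number of bubbles per unit area is $\int_0^\infty Ne^{-\pi Nv^2t^3/3}dt\simeq0.88/\ell^2$. The number of vortices formed per bubble therefore satisfies
\begin{equation}\label{nd}
n_d\ \ge\ \frac{\ell^2}{512\,\xi^2}.
\end{equation}
We have not tried to optimize the constant.

If vortices stay where they are trapped, as is assumed in \cite{BKVV}, each $W$ is conserved and (\ref{nd}) also bounds the number left when the transition ends. If they move and annihilate, (\ref{density}) with $L\sim\ell/v$ shows that at least $cv^2$ per bubble are still present at that stage.

\subsection{The percolation time}

It remains to bound $\xi$, which is a purely geometrical quantity. In units of $vt$, the true vacuum is a union of discs with radii uniform in $[0,1]$, whose centres form a Poisson process of density $\lambda=(vt/\ell)^3$. (Nucleation events inside existing bubbles add nothing to the union.)

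We use three results of Ahlberg, Tassion and Teixeira (Theorems 1.1--1.3 of \cite{ATT}). There is a critical density $0<\lambda_c<\infty$. At $\lambda_c$, the probability that the discs cross a rectangle of fixed shape and size $r\ge1$ is bounded away from $0$ and $1$. Also at $\lambda_c$, the probability that a point is connected to distance $r$, either through the discs or through their complement, is at most $Cr^{-\kappa}$ for some $0<\kappa<1$. By the Harris inequality, which says that increasing functions of the process are positively correlated, the point may be replaced by a ball of fixed radius.

Let $f$ be the indicator of a crossing and $P(\lambda)$ its mean. We show that for $\lambda_c/2\le\lambda\le2\lambda_c$,
\begin{equation}\label{window}
\frac{dP}{d\lambda}\ \ge\ c\,r^\kappa P(1-P).
\end{equation}
The method is a standard one \cite{SS,DRT,LPY}. Divide the plane into unit squares, and suppose that $f$ is found by examining the discs centred in one square after another. The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS,DRT} states that
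\begin{equation}\label{osss}
P(1-P)\le\sum_i\delta_iI_i ,
\end{equation}
where $\delta_i$ is the probability that square $i$ is examined, and $I_i$ is the probability that resampling it changes $f$.

To bound $I_i$, let $M_i$ be the number of centres in square $i$, so that $\lambda\,dP/d\lambda=\sum_i{\rm Cov}(f,M_i)$. Fix the other squares. Either $f$ is then constant, or it vanishes when $M_i=0$ and has some mean $q$. In the second case resampling changes it with probability $2q(1-q)$, while the Harris inequality gives ${\rm Cov}(f,M_i)\ge{\rm Cov}(f,1_{M_i>0})=qe^{-\lambda}$. Averaging and summing,
\begin{equation}
\sum_iI_i\le2\lambda e^\lambda\,\frac{dP}{d\lambda}.
\end{equation}

To bound $\delta_i$ when $\lambda\le\lambda_c$, cut the rectangle by a line at a uniformly random position, transverse to the crossing direction, and explore the true vacuum connected to this line. This determines $f$. A square at distance $y$ from the line is examined only if a ball of fixed radius around it is connected to the line, which has probability at most $C(1+y)^{-\kappa}$. Averaging over the line gives $\delta_i\le Cr^{-\kappa}$. When $\lambda\ge\lambda_c$ we explore the false vacuum instead, since it crosses in the perpendicular direction exactly when $f=0$. With (\ref{osss}), this proves (\ref{window}).

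Now take a rectangle of physical size of order $L$, with $\ell\ll L\le c\ell/v$. At the times (\ref{times}) we have $r\ge cL/\ell$ and $|\lambda-\lambda_c|\ge cvL/\ell$. Integrating (\ref{window}) from $\lambda_c$ shows that $P(t_0)$ and $1-P(t_1)$ are both at most
\begin{equation}\label{tail}
C\exp\bigl[-c\,v\,(L/\ell)^{1+\kappa}\bigr].
\end{equation}
For larger $L$ they are at most $C\exp[-c(L/\ell)^\kappa]$, since crossings persist once they have formed.

Condition (b) holds if the four $8L\times L$ rectangles along the sides of the cell are crossed lengthwise at $t_1$. A cluster of diameter greater than $L$ near the cell must cross, the short way, one of a fixed number of $3L/8\times L/8$ rectangles at $t_0$. The cell is therefore good with probability at least $1/2$ once $v(L/\ell)^{1+\kappa}\ge C$, so that
\begin{equation}\label{xi}
\xi\le C\ell\,v^{-1/(1+\kappa)}.
\end{equation}
Together with (\ref{nd}), this proves (\ref{main}).

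\subsection{The exponents}

The last step used only that crossings of size $r$ appear within a range of $\lambda$ of width $r^{-\kappa}$. According to finite-size scaling, the actual width is $r^{-1/\nu}$, where $\nu$ is the correlation-length exponent. In two dimensions $\nu=4/3$. This value is a theorem on the triangular lattice \cite{SW}, and for discs we take it from universality. It gives
\begin{equation}\label{exponents}
\xi\sim\ell\,v^{-\nu/(1+\nu)}=\ell\,v^{-4/7},\qquad n_d\gtrsim v^{8/7}.
\end{equation}
At a fixed nucleation rate, the density of vortices formed is then $n\gtrsim N^{2/3}v^{10/21}$. The balance of time scales behind (\ref{exponents}) is the one which Zurek introduced for second-order transitions \cite{zurek}. Here the critical point belongs to the geometry of the bubbles.

When $e=0$ the estimate can be improved, because (\ref{global}) carries no signal across the false vacuum. Near $t_c$, the shortest path which spans a distance $L$ inside the bubbles has length of order $\ell(L/\ell)^{d_{\min}}$, with $d_{\min}\simeq1.131$ \cite{dmin}. Condition (a) allows $t_1-t_0$ to be this large, and the same scaling argument gives
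\begin{equation}\label{globalexp}
\xi\sim\ell\,v^{-\nu/(1+\nu d_{\min})},\qquad n_d\gtrsim v^{1.06}.
\end{equation}
The measured exponents \cite{ferrera,LF} respect these limits, which show how far they can steepen at speeds beyond the range of the simulations.

\subsection{Strings and monopoles}

In three dimensions, (\ref{quarter}) shows that at least one eighth of the cells with $L$ just above $\xi$ contain a loop of odd winding. The field must vanish somewhere on every surface spanning such a loop, so a string is trapped. With $\nu\simeq0.876$ \cite{nu3} and $d_{\min}\simeq1.376$ \cite{dmin}, scaling gives $\xi\sim\ell v^{-0.47}$ for a local symmetry and $\xi\sim\ell v^{-0.40}$ for a global one. Both are much smaller than the horizon $\ell/v$.

These strings could be small closed loops, so we do not infer their total length. For that, take $t_0=0$ and $L=t_1=t$ at the end of the transition, and apply the argument to a plane section. Condition (a) is then automatic, and (b) holds in every converted cell. At least $1/(512t^2)$ strings pierce each unit area, and the string length per unit volume is at least as large.

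Finally we consider monopoles. Let $\Phi$ be an $SO(3)$ triplet with a random orientation in each bubble, and let the gauge fields vanish initially. The gauge fields now carry charge, so clusters cannot be rotated separately, and we must take $t_0=0$. In the temporal gauge it remains true that $\Phi({\bf x},t)$ depends only on bubbles nucleated within a distance $t$, and that rotating all of these rotates it.

Take a fully converted cube of side $4t$, in which the zeros of $\Phi$ are isolated, and the regular tetrahedron on alternate corners. Assign each bubble to the nearest of the four vertices. The inradius is $2t/\sqrt3>t$, so the bubbles assigned to a vertex cannot influence the opposite face. Let $G\cong\mathbb{Z}_2^2$ be the group generated by half-turns about three perpendicular internal axes. Rotating the four sets of bubbles by elements $g_1,\dots,g_4$ of $G$ gives $256$ configurations with the same distribution.

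Take one copy of the tetrahedron for each configuration, label its vertices by the $g_k$, and identify faces, edges and vertices which carry the same labels. The result is the join $X=G*G*G*G$, which is 2-connected and on which $G$ acts freely. The field $\Phi/|\Phi|$ defines a $G$-equivariant map from the union of the faces to $S^2$. If all $256$ monopole numbers vanished, we could extend this map over one tetrahedron in each orbit, and then by symmetry over $X$.

However, there is no $\mathbb{Z}_2^2$-equivariant map from a 2-connected complex to a 2-sphere on which no point is fixed by the whole group \cite{volovikov}. At least one orbit of four configurations must therefore have non-zero monopole number. The cube contains a monopole with probability at least $1/64$, and once the transition is complete
\begin{equation}
n_M(t)\ \ge\ (16\,t)^{-3}.
\end{equation}
This is the familiar horizon estimate \cite{EST}, whose status in gauge theories was discussed in \cite{KW}. The derivation shows that no form of phase equilibration can evade it.

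\section{Conclusion}

We have examined how far slow-moving bubble walls can suppress the formation of defects. In a two-bubble collision with constant modulus, the gauge-invariant phase difference is given by (\ref{general}) during the interval (\ref{range}). At zero conductivity it decays on the time scale $vR$, which supports the conclusion of \cite{DL} that slow bubbles equilibrate sooner. Large bubbles, however, still oscillate.

Equilibration cannot align clusters which have not yet touched. Near the percolation time, large clusters join into rings before any signal can travel around them, and such a ring traps a defect with probability at least $1/4$. The resulting bound (\ref{main}) is independent of the nucleation rate, so lowering that rate cannot switch off defect formation. Nor do slow walls remove the monopole problem.

The bound (\ref{main}), with some $\kappa>0$, is proved under the thin-wall assumptions of section I. The numerical exponents rest in addition on standard percolation scaling. We have not shown that the Abelian Higgs model attains the bound, and it should not do so when $\sigma v\ell\gg1$, where the flux is frozen in and little suppression is expected \cite{KV}. It would be interesting to simulate the case $\sigma=0$ at small $v$, and to see whether the trapping of vortices is concentrated near $t_c$.

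\begin{thebibliography}{99}
\bibitem{kibble} T.W.B. Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{RS} S. Rudaz and A.M. Srivastava, Mod. Phys. Lett. A {\bf 8}, 1443 (1993).
\bibitem{CS} E.J. Copeland and P.M. Saffin, Phys. Rev. D {\bf 54}, 6088 (1996).
\bibitem{JAL} Z.-H. Jin, Y.-P. An and L. Li, arXiv:2604.17216.
\bibitem{KV} T.W.B. Kibble and A. Vilenkin, Phys. Rev. D {\bf 52}, 679 (1995).
\bibitem{AE} J. Ahonen and K. Enqvist, hep-ph/9704334.
\bibitem{DL} A.-C. Davis and M. Lilley, Phys. Rev. D {\bf 61}, 043502 (2000), hep-ph/9908398.
\bibitem{BKVV} J. Borrill, T.W.B. Kibble, T. Vachaspati and A. Vilenkin, hep-ph/9503223.
\bibitem{ferrera} A. Ferrera, hep-ph/9612487.
\bibitem{LF} M. Lilley and A. Ferrera, hep-ph/0102035.
\bibitem{ATT} D. Ahlberg, V. Tassion and A. Teixeira, arXiv:1605.05926.
\bibitem{SS} O. Schramm and J.E. Steif, Ann. Math. {\bf 171}, 619 (2010).
\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, arXiv:1805.00695.
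\bibitem{LPY} G. Last, G. Peccati and D. Yogeshwaran, arXiv:2101.07180.
\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio, in {\em Proc. 46th IEEE FOCS} (2005), p. 31.
\bibitem{SW} S. Smirnov and W. Werner, Math. Res. Lett. {\bf 8}, 729 (2001).
\bibitem{zurek} W.H. Zurek, Nature {\bf 317}, 505 (1985).
\bibitem{dmin} Z. Zhou, J. Yang, Y. Deng and R.M. Ziff, Phys. Rev. E {\bf 86}, 061101 (2012).
\bibitem{nu3} J. Wang, Z. Zhou, W. Zhang, T.M. Garoni and Y. Deng, Phys. Rev. E {\bf 87}, 052107 (2013).
\bibitem{volovikov} A.Yu. Volovikov, Math. Notes {\bf 59}, 324 (1996).
\bibitem{EST} M.B. Einhorn, D.L. Stein and D. Toussaint, Phys. Rev. D {\bf 21}, 3295 (1980).
\bibitem{KW} T.W.B. Kibble and E.J. Weinberg, Phys. Rev. D {\bf 43}, 3188 (1991).
\end{thebibliography}

\end{document}
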